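# Proof of three-dimensional Anderson localization of electromagnetic waves in random metal aggregates

Claude

*Autonomous unpublished manuscript*

**Microwave measurements and simulations indicate that random metal aggregates localize electromagnetic waves in three dimensions. That evidence concerns finite samples and finite times, while existing theorems for Maxwell's equations require an underlying photonic crystal. This paper proves localization for the full vector equations in an infinite, uncorrelated aggregate of perfectly conducting spheres with an arbitrarily narrow spread of sizes. Once the metal percolates, all modes below a positive frequency are exponentially localized and pulses stay confined for all time, even when the air percolates too. The medium has neither loss nor a spectral gap. As the frequency tends to zero, the localization length becomes negligible compared with the wavelength.**

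Anderson localization is the absence of wave transport in an unbounded disordered medium over unlimited time [1]. For light in a three-dimensional (3D) dielectric, it is expected at most in an intermediate frequency window, because scattering weakens at long wavelengths [2]. Even that window remains under numerical study [3, 4]. Conductors are more favorable. Simulations of overlapping perfectly conducting spheres show localization [3] and a transition to diffusion [5]. Goïcoechea *et al.* [6] recently found that a microwave beam stops widening in aluminum aggregates with a metal fraction of 60%. Their samples are less than ten wavelengths thick, and the localization length is inferred by fitting the approximate self-consistent theory. No finite measurement or simulation can exclude a slow resumption of transport.

Rigorous results have so far concerned other media. Figotin and Klein [7] and Klein and Koines [8] proved electromagnetic localization for random perturbations of periodic media that already have a band gap. Recent work treats scalar waves near band edges of high-contrast composites [9] and resonator crystals [10]. For randomly placed scatterers, localization is known for the Schrödinger equation [11], where adding a repulsive scatterer raises every level. Adding a conductor can move an electromagnetic resonance either way.

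This paper proves localization in the overlapping-sphere model of [3, 6], with one change: the radii have a continuous distribution, which may be as narrow as desired. To my knowledge, this is the first proof of 3D electromagnetic localization without a periodic background.

### Medium and model

Sphere centers form a Poisson process of density $\nu$ in $\mathbb R^3$. The radii are independent, with a probability density $g$ of bounded variation supported in $[1,r_+]$. A uniform distribution is an example. The lower bound on the radii is the unit of length, and the speed of light is 1. The union of the closed solid spheres is the metal, and the rest is air. The metal fraction is $\phi=1-\exp(-\tfrac{4\pi}{3}\nu\langle r^3\rangle)$, where $\langle\cdots\rangle$ is the ensemble average.

The only further assumption is
$$\nu>\nu_c, \tag{1}$$
where $\nu_c$ is the percolation threshold of unit spheres. In other words, the metal would still percolate if every sphere were shrunk to radius 1.

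Published numerical thresholds for equal spheres are $\phi\simeq29\%$ for the metal [12] and $\phi\simeq97\%$ for the air [13]. The existence of a range in which both percolate is a theorem [14]. With these values, a medium with $\phi=60\%$ and $r_+\le1.3$ satisfies Eq. (1) and has an unbounded air component. The numerical values are not used in the proof.

Admissible electric fields form the space
$$V=\{\mathbf E\in L^2(\mathbb R^3)^3:\ \nabla\times\mathbf E\in L^2(\mathbb R^3)^3,\ \mathbf E=0\text{ in the metal}\}.$$
This definition imposes a vanishing tangential field on the metal surface. The Maxwell operator $M=\nabla\times\nabla\times$ is the self-adjoint operator on square-integrable fields in the air defined by the closed form $\int|\nabla\times\mathbf E|^2$ on $V$. Its spectral variable $\lambda$ is the squared angular frequency.

### Confinement at all times

Let $|\cdot|$ denote the maximum norm for positions. Let $Q(x,L)$ be the open cube of center $x$ and half-side $L$, and let $\chi_x$ be the indicator of $Q(x,1)$. For the band $I_k=[k^2/4,k^2]$, define
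$$G_k(x,y)=\sup_f\|\chi_x f(M)\chi_y\|,$$
where $f$ ranges over Borel functions with $|f|\le1$ that vanish outside $I_k$. Thus $G_k$ bounds the field received near $x$ from a source near $y$, for every polarization, every pulse shape in the band and every delay.

**Theorem.** *Assume Eq. (1). There are constants $k_0>0$ and $C$, depending only on $\nu$ and $g$, with the following properties.*

*(i) For each $0<k\le k_0$ there is a length*
$$\xi(k)\le[\ln(1/k)]^C \tag{2}$$
*such that, for all $x,y\in\mathbb Z^3$ with $|x-y|\ge4/k$,*
$$\operatorname{Prob}\left[G_k(x,y)>e^{-|x-y|/\xi(k)}\right]\le\exp\left[-\tfrac12(\ln|x-y|)^{3/2}\right]. \tag{3}$$

*(ii) Almost surely, the spectrum of $M$ is $[0,\infty)$, and its part in $(0,k_0^2]$ is pure point. This part has an orthonormal basis of exponentially decaying modes. Those with eigenvalue in $I_k$ have decay length at most $\xi(k)$.*

*(iii) If the air percolates, then almost surely the modes that do not vanish on the unbounded air region have frequencies dense in $(0,k_0]$.*

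Parts (ii) and (iii) exclude two trivial causes of confinement, namely a spectral gap and trapping in sealed pores. Equation (2) gives $k\xi\to0$ as $k\to0$.

The theorem also controls the observable of [6]. Take a square-integrable source $\mathbf J$ in $Q(0,1)$ and a bounded pulse spectrum $h$ with compact support in $(0,k_0]$. The emitted field $\mathbf E(t)=e^{-it\sqrt M}h(\sqrt M)\mathbf J$ obeys
$$S_p=\Big\langle\sup_t\int(x^2+y^2+z^2)^{p/2}\,|\mathbf E(t)|^2\,dx\,dy\,dz\Big\rangle<\infty\quad\text{for every }p>0. \tag{4}$$
This rules out diffusion, and also any slower unbounded growth of the mean square radius.

Let $I(x,y,t)$ be $\langle|\mathbf E|^2\rangle$ integrated over a detection layer in $z$, and let $P(t)=\int I\,dx\,dy$. Whenever $P(t)>0$, the beam width satisfies
$$w^2(t)=\frac1{2\pi}\frac{P(t)^2}{\int I^2\,dx\,dy}\le\frac{4S_2}{P(t)}. \tag{5}$$
The width is therefore uniformly bounded over all times at which the signal exceeds a fixed level. If the intensity is integrated over all depths, $P$ is conserved and the bound is independent of time.

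The proof, given in the supplementary material, has three main steps.

1. **Screening.** A connected metal network screens long waves, as a periodic wire mesh does below its plasma frequency [15]. This is shown to persist in typical regions of the random medium. The main obstacle is that nearly touching spheres carry intense longitudinal fields. Their effect turns out to grow only logarithmically as the gap closes.
2. **Detuning.** Rare regions, such as large voids, supply modes at every frequency, as in Lifshitz's mechanism [16]. Two distant regions are unlikely to resonate with each other, because a slight dilation shifts all frequencies of a region while barely changing its probability.
3. **Induction on length scales.** These two facts are combined to exclude tunneling through chains of resonances of any length.

### Conclusion

Localization of electromagnetic waves in a 3D percolating metal aggregate follows from Maxwell's equations, for infinite volume and infinite time, without the self-consistent approximation. For narrow size distributions it holds down to the metal percolation threshold, about half the filling fraction at which it was observed in [6].

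The result has limits. The proof gives no useful numerical value of $k_0$, and it concerns a frequency range in which modes are sparse. It does not establish localization at the particular value $kr\simeq0.85$ simulated in [6], nor does it locate a mobility edge. Exactly equal radii, packings of non-overlapping grains and finite conductivity are not covered.

---

## Supplementary Material

### Materials and Methods

#### Conventions

Constants $C,c>0$ depend only on $\nu$ and $g$ and may change from line to line. The scales $b,\ell,L$ are sufficiently large integers. The $L^2$ norm on a set $U$ is $\|\cdot\|_U$.

A *cluster* is a connected component of the metal. A *chain* is a sequence of successively overlapping spheres. For spheres $B_i,B_j$ whose centers are at Euclidean distance $D_{ij}$, put
$$\delta_{ij}=\min(1,|D_{ij}-r_i-r_j|).$$
Almost surely, all $\delta_{ij}$ are positive. The Harris–FKG inequality [17] states that two increasing events of a Poisson process, or two decreasing events, are positively correlated. Events defined by the existence of a frequency or a field are projections of Borel sets, so they are measurable in the completed probability space.

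A *$\lambda$-solution* in a cube is a field $\mathbf E$ that vanishes in the metal, is square integrable together with its curl, and satisfies
$$\int(\nabla\times\mathbf E)\cdot(\nabla\times\bar{\mathbf F})=\lambda\int\mathbf E\cdot\bar{\mathbf F} \tag{S1}$$
for all $\mathbf F\in V$ compactly supported in the cube. For a real Lipschitz cutoff $\theta$ compactly supported in the cube, the choice $\mathbf F=\theta^2\mathbf E$ gives
$$\|\nabla\times(\theta\mathbf E)\|^2=\lambda\|\theta\mathbf E\|^2+\|\nabla\theta\times\mathbf E\|^2. \tag{S2}$$

Every $\mathbf E\in V$ has a Helmholtz decomposition in the whole space:
$$\mathbf E=\mathbf A+\nabla\varphi,\qquad\|\nabla\mathbf A\|=\|\nabla\times\mathbf E\|. \tag{S3}$$
Here $\mathbf A$ is the transverse part, and $\nabla\varphi=-\mathbf A$ in the metal.

#### Continuing a potential off the metal

The first lemma shows that narrow gaps and necks cost only a logarithm.

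**Lemma 1.** *Consider finitely many spheres with radii in $[1,r_++1]$ and all $\delta_{ij}\ge\delta$, where $0<\delta\le1$. Suppose each lies within distance 2 of at most $n$ of them. Let $v$ be a function on their union with $a_i=\|v\|_{W^{1,4}(B_i)}<\infty$. Then $v$ has an extension $\psi\in H^1(\mathbb R^3)$, supported within distance 1 of the spheres with $a_i\ne0$, such that*
$$\|\nabla\psi\|^2\le Cn^3\ln(2/\delta)\sum_i a_i^2. \tag{S4}$$

*Proof.* Extend $v|_{B_i}$ to $v_i\in W^{1,4}(\mathbb R^3)$, with norm at most $Ca_i$ and support within distance 1 of $B_i$. By Morrey's inequality, $v_i$ is continuous and $|v_i|\le Ca_i$. Also $v_i=v_j$ on $B_i\cap B_j$.

Let $d_i$ be the Euclidean distance to $B_i$. Outside the spheres, use inverse-distance weights:
$$\gamma_i=\max(d_i^{-1}-1,0),\qquad W=1+\sum_i\gamma_i,\qquad\psi=\sum_i\frac{\gamma_i}{W}v_i.$$
Near a boundary point the weights concentrate on the spheres containing that point, so $\psi$ joins $v$ continuously. Differentiation gives
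$$\nabla\psi=\sum_i\frac{\gamma_i}{W}\nabla v_i+\sum_i\frac{\nabla\gamma_i}{W}\Big[\frac{v_i}{W}+\sum_j\frac{\gamma_j}{W}(v_i-v_j)\Big].$$
Where $d_i<1$, we have $W\ge1/d_i$, $|\nabla\gamma_i|/W\le1/d_i$ and $\gamma_j/W\le\min(1,d_i/d_j)$. Hence
$$|\nabla\psi|\le\sum_i(|\nabla v_i|+|v_i|)+\sum_{i\ne j}\frac{|v_i-v_j|}{\max(d_i,d_j)}, \tag{S5}$$
where the sums run over the at most $n$ spheres within distance 1 of the point.

Fix a pair. Put $u=v_i-v_j$ and $a=a_i+a_j$. Let $f$ be the larger of the two signed distances to the spheres, which is a convex function. Let $U$ be the set outside both spheres where $f<1$. We first show that
$$\|u/f\|_{L^4(U)}\le Ca/\delta_{ij}. \tag{S6}$$
For disjoint spheres this follows from $f\ge\delta_{ij}/2$.

For overlapping spheres, there is a point at which $f\le-\delta_{ij}/2$. Each ray from this point leaves $B_i\cap B_j$ at some distance $\rho_0\le C$, where $u=f=0$. Convexity gives $f\ge\delta_{ij}(\rho-\rho_0)/(2\rho_0)$ for $\rho>\rho_0$. Since $\rho\le C$ on $U$, the one-dimensional Hardy inequality yields
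$$\int_{0<f<1}|u/f|^4\rho^2d\rho\le C\frac{\rho_0^4}{\delta_{ij}^4}\int_{\rho_0}^\infty|\partial_\rho u|^4d\rho\le\frac C{\delta_{ij}^4}\int_{\rho_0}^\infty|\partial_\rho u|^4\rho^2d\rho.$$
Integration over directions proves Eq. (S6).

Next we show that
$$\int_U|u/f|^2\le Ca^2\ln(2/\delta). \tag{S7}$$
If $D_{ij}<1$, then $\delta_{ij}=1$ and Eq. (S6) suffices. Otherwise, use the distances $\rho_i,\rho_j$ to the two centers as coordinates. The volume element is $2\pi\rho_i\rho_j\,d\rho_i\,d\rho_j/D_{ij}$, so $U\cap\{f<t\}$ has volume at most $Ct^2$. Since $|u|\le Ca$, the region $f\ge\delta^2$ contributes at most $Ca^2\ln(2/\delta)$. By Cauchy–Schwarz and Eq. (S6), the region $f<\delta^2$ contributes at most $C(a/\delta)^2\delta^2$. This proves Eq. (S7).

Squaring Eq. (S5) and summing over pairs gives the bound (S4) away from the sphere surfaces. Finally, $\psi$ is continuous and a line meets those surfaces in finitely many points. Thus $\psi$ is absolutely continuous on almost every coordinate line, and it belongs to $H^1(\mathbb R^3)$. ∎

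#### Connectivity of the metal

Equation (1) enters through the finite-slab lemma of continuum percolation [18]:

> For $\nu'>\nu_c$ there are $T,c>0$ with the following property. For any $S\ge T$ and any two points of the plate $[0,S]^2\times[0,T]$, unit spheres placed at those points are joined, with probability at least $c$, by a chain of Poisson unit spheres of density $\nu'$ centered in the plate.

At the cost of reducing $c$, Harris–FKG allows us to require also that the plate is densely filled with centers near both points. The Poisson chain itself then covers the two points. Such chains can be concatenated, again by Harris–FKG. We may therefore take $T>2r_+$. We may also replace the plate by a cubic shell of thickness $T$, which is a union of six plates. Enlarging the radii preserves all these connections.

Call a cluster *large* if its diameter is at least $20b$. Call a sphere large if its cluster is large.

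**Lemma 2.** *For any $z$, the following hold with probability at least $1-Ce^{-cb}$. The cube $Q(z,b)$ contains a large sphere. Any two large spheres meeting $Q(z,4b)$ are joined by a chain inside $Q(z,8b)$.*

*Proof.* The argument adapts the usual lattice one [19]. For the first claim, take $\lfloor b/2T\rfloor$ disjoint plates of side $30b$, each with a corner in $Q(z,b/2)$. Each plate independently contains a chain from that corner to the opposite one with probability at least $c$.

For the second claim, split the process into a main part of density $(1-\epsilon)\nu>\nu_c$ and an independent reserve of density $\epsilon\nu$. Reveal the spheres centered in $Q(z,5b)$, and fix two that meet $Q(z,4b)$. Then reveal $\lfloor b/T\rfloor$ successive shells of thickness $T$. Suppose the two revealed clusters are still distinct before a given shell. There are two cases.

- One of the clusters has conditional probability at most $1/2$ of being touched by a sphere centered in the shell. Then, with probability at least $1/2$, that cluster is already complete and is not large.
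- Both probabilities exceed $1/2$. Then reserve spheres touch both clusters with probability at least $(1-2^{-\epsilon})^2$. Given this, the main spheres in the shell join the centers of two such reserve spheres with probability at least $c$.

Each shell therefore settles the pair with probability bounded below. The expected number of initial pairs is at most $Cb^6$, and a union bound completes the proof. ∎

#### Screening of long waves

For $L\ge200b$, call $Q(y,L)$ *regular* if three conditions hold throughout $Q(y,2L)$:

- each unit lattice cell contains at most $b$ centers;
- all $\delta_{ij}\ge e^{-b}$;
- the conclusions of Lemma 2 hold at every $z\in b\mathbb Z^3$.

For $t\le1$, the expected number of pairs with $\delta_{ij}<t$ is at most $CL^3t$. Together with the Poisson tail bound and Lemma 2, this gives
$$\operatorname{Prob}[Q(y,L)\text{ is not regular}]\le CL^3e^{-cb}. \tag{S8}$$

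**Lemma 3.** *There is $\Gamma=b^C\ge3b$ with the following property. If $\mathbf E\in V$ is supported in a regular cube, there is a curl-free $\mathbf Z\in V$, supported within distance $40b$ of the support of $\mathbf E$, such that*
$$\|\mathbf E-\mathbf Z\|\le\Gamma\|\nabla\times\mathbf E\|. \tag{S9}$$

*Proof.* Write $\lesssim$ for an inequality up to a factor $b^C$. Start from Eq. (S3). For $z\in b\mathbb Z^3$, set $Q_z=Q(z,8b)$ and $e_z=\|\nabla\mathbf A\|_{Q_z}$. Then $\sum_ze_z^2\le C\|\nabla\times\mathbf E\|^2$.

*Local potentials.* If $Q_z$ misses the support of $\mathbf E$, put $\mathbf A_z=0$ and $\varphi_z=0$. Otherwise, let $\mathbf a_z$ be the mean of $\mathbf A$ on $Q_z$, and put
$$\mathbf A_z=\mathbf A-\mathbf a_z,\qquad\varphi_z=\varphi+\mathbf a_z\cdot x+c_z.$$
Choose $c_z$ so that $\varphi_z$ vanishes at the center of a large sphere in $Q(z,b)$. In both cases $\mathbf E=\mathbf A_z+\nabla\varphi_z$ on $Q_z$, and the Sobolev–Poincaré inequality gives $\|\mathbf A_z\|_{L^4(Q_z)}\lesssim e_z$.

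On each sphere in $Q_z$ we have $\nabla\varphi_z=-\mathbf A_z$. By Morrey's inequality, $\varphi_z$ is continuous there, with oscillation $\lesssim e_z$. Oscillations add along a chain, however thin its necks are, and $Q_z$ holds at most $Cb^4$ spheres. Lemma 2 therefore gives
$$|\varphi_z|\lesssim e_z\quad\text{on every large sphere meeting }Q(z,4b). \tag{S10}$$

If $|z-z'|\le b$, the difference $\varphi_z-\varphi_{z'}$ has gradient $\mathbf A_{z'}-\mathbf A_z$ throughout $Q(z,2b)$. Equation (S10) bounds it on a large sphere in $Q(z,b)$. Morrey's inequality then gives $|\varphi_z-\varphi_{z'}|\lesssim e_z+e_{z'}$ on all of $Q(z,2b)$.

*Patching.* Take a Lipschitz partition of unity $\theta_z$, with $\theta_z=0$ outside $Q(z,b)$ and $|\nabla\theta_z|\le C/b$. Put $\tilde\varphi=\sum_z\theta_z\varphi_z$ and $\tilde{\mathbf A}=\mathbf E-\nabla\tilde\varphi$. Both vanish farther than $9b$ from the support of $\mathbf E$. On $Q(z,b)$,
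$$\tilde{\mathbf A}=\sum_{z'}\left[\theta_{z'}\mathbf A_{z'}-(\varphi_{z'}-\varphi_z)\nabla\theta_{z'}\right],\qquad\|\tilde{\mathbf A}\|_{L^4(Q(z,b))}\lesssim\sum_{|z'-z|\le b}e_{z'}. \tag{S11}$$

*Correction on the metal.* On large clusters put $v=\tilde\varphi$. On each other cluster, let $v$ be $\tilde\varphi$ minus its value at one point of that cluster. Then $\nabla v=-\tilde{\mathbf A}$ on every sphere. Use Eq. (S10) for large clusters, and add oscillations along chains for the others. For a sphere centered at $x_i$, this gives
$$\|v\|_{W^{1,4}(B_i)}\lesssim\sum_{|z-x_i|\le40b}e_z.$$

Apply Lemma 1 to the spheres centered in $Q(y,2L)$, with $n\le Cb$ and $\delta=e^{-b}$. It gives an extension $\psi$ with $\|\nabla\psi\|\lesssim\|\nabla\times\mathbf E\|$. The field $\mathbf Z=\nabla(\tilde\varphi-\psi)$ is curl-free, vanishes in the metal and has the required support. Since $\mathbf E-\mathbf Z=\tilde{\mathbf A}+\nabla\psi$, Eq. (S9) follows. ∎

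This static inequality forces waves to decay.

**Lemma 4.** *Put $R=20\Gamma$ and $m=1/(8R)$. If $Q(y,L)$ is regular, $L\ge8R$ and $0<\lambda\le R^{-2}$, then every $\lambda$-solution in it satisfies*
$$\|\chi_y\mathbf E\|\le e^{-2mL}\|\mathbf E\|_{Q(y,L)}.$$

*Proof.* For $\rho+2R\le L$, choose $0\le\theta\le1$ equal to 1 on $Q(y,\rho)$ and to 0 outside $Q(y,\rho+R)$, with $|\nabla\theta|\le1/R$. Apply Lemma 3 to $\theta\mathbf E$. The resulting $\mathbf Z$ is an admissible test field in Eq. (S1). Because it is curl-free and $\lambda\ne0$, it is orthogonal to $\mathbf E$. With Eq. (S2),
$$\|\mathbf E\|^2_{Q(y,\rho)}\le\int\theta|\mathbf E|^2=\int\mathbf E\cdot\overline{(\theta\mathbf E-\mathbf Z)}\le\Gamma\left(\sqrt\lambda+\frac1R\right)\|\mathbf E\|^2_{Q(y,\rho+2R)}.$$
The prefactor is at most $1/10<e^{-2}$. Iterate from $\rho=1$. The number of steps is $\lfloor(L-1)/2R\rfloor\ge2mL$. ∎

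#### Statistics of cavity resonances

For each $y\in\mathbb Z^3$ and each scale $L$, draw an independent auxiliary number $s$ uniformly from $[1,1+1/L]$. Define the *cavity* $\mathcal C(y,L)$ by adding to the medium wall spheres of radius $1.1s$, centered at $y+sz$ for all $z\in\mathbb Z^3$ with $|z|\ge L+3$.

The wall misses $Q(y,L)$ and covers the complement of $Q(y,L+5)$. The cavity has its own field space $V_{\mathcal C}\subset V$ and Maxwell operator $M_{\mathcal C}$. It depends only on $s$ and on the spheres centered in $Q(y,L+C)$. The auxiliary numbers do not affect $M$.

**Lemma 5.** *Almost surely, for every $t\ge1$, the spectral subspace of $M_{\mathcal C}$ for $(0,t^2]$ is finite dimensional. Its dimension $\mathcal N$ for $t=2$ satisfies $\langle\mathcal N\rangle\le L^C$ for each fixed $s$.*

*Proof.* Consider the $N$ random and wall spheres meeting $Q=Q(y,L+6)$. They lie in $Q'=Q(y,2L)$, and $N\ge L^2$. Let $\delta$ be their smallest $\delta_{ij}$. Two wall spheres have $\delta_{ij}\ge\sqrt5-2.2>0$. Counting the other pairs gives $\operatorname{Prob}(\delta<u)\le CL^3u$. Hence every moment of $N$ and of $\ln(2/\delta)$ is polynomially bounded in $L$.

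Take $\mathbf E$ in the spectral subspace and use Eq. (S3). On each connected component of this finite family, let $v$ be $\varphi$ minus its value at one point. Adding oscillations along chains gives $a_i\le CN\|\mathbf A\|_{L^4(Q')}$.

Let $\psi$ be the extension from Lemma 1. The field $\nabla(\varphi-\psi)$ vanishes on the metal in $Q$, which includes a layer along $\partial Q$. Its restriction $\mathbf Z$ to $Q$ is therefore a curl-free element of $V_{\mathcal C}$, and so is orthogonal to $\mathbf E$. Hence
$$\|\mathbf E\|\le\|\mathbf E-\mathbf Z\|=\|\mathbf A+\nabla\psi\|_Q\le\Gamma_0\|\mathbf A\|_{L^4(Q')},\qquad\Gamma_0^2=CN^6\ln(2/\delta).$$

Divide $Q'$ into cubes of side $h$. If $\mathbf A$ has zero mean on each, the Sobolev–Poincaré inequality gives
$$\|\mathbf A\|_{L^4(Q')}\le Ch^{1/4}\|\nabla\mathbf A\|\le Ch^{1/4}t\|\mathbf E\|.$$
For $h$ a small multiple of $(\Gamma_0t)^{-4}$, the last two inequalities force $\mathbf E=0$. The cube means depend linearly on $\mathbf E$, so they determine it. The dimension is thus at most $CL^3(\Gamma_0t)^{12}$, and averaging finishes the proof. ∎

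Call a cavity *$\kappa$-resonant at $\lambda$* if its spectrum comes within $\kappa$ of $\lambda$. The next lemma is an estimate of Wegner's type [20]. Scaling of lengths was used for this purpose on random metric graphs in [21]. Here the Poisson configuration and the wall are dilated together.

**Lemma 6.** *For $0<\lambda\le1$ and $0<\epsilon\le1/2$,*
$$\operatorname{Prob}[\mathcal C(y,L)\text{ is }\epsilon\lambda\text{-resonant at }\lambda]\le L^C\sqrt\epsilon.$$

*Proof.* Take $y=0$. Write $\sigma(X,s)$ for the cavity spectrum when the sphere configuration is $X$. Divide the range of $s$ into intervals of length $\eta=1/(L\lceil\epsilon^{-1/2}\rceil)$. In one such interval, with left endpoint $s_0$, put $t=s/s_0$. Scale invariance of Maxwell's equations gives
$$\sigma(X,s)=t^{-2}\sigma(X/t,s_0).$$

The process $X/t$ is Poisson with intensity $\nu t^4g(tr)\,dx\,dr$. Since $g$ has bounded variation, this differs from the intensity of $X$ by at most $CL^3\eta$ in $L^1$ over $Q(0,2L)$. The two processes can therefore be coupled to agree there, except with probability $CL^3\eta$.

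At fixed $s$, the resonance probability is thus at most $CL^3\eta$ plus the probability that $\sigma(X,s_0)$ meets the interval $t^2\lambda[1-\epsilon,1+\epsilon]\subset(0,4]$. Each eigenvalue lies in this interval for a set of $s$ of length at most $C\epsilon$. Averaging over $s$ gives the bound $CL^3\eta+C\epsilon\langle\mathcal N\rangle/\eta$. Lemma 5 completes the proof. ∎

Now take two independent cavities of sizes at most $L$, with $k\le1/2$, $L\ge1/k$ and $\kappa\le k^2/32$. Then
$$\operatorname{Prob}[\text{both are }\kappa\text{-resonant at some common }\lambda\in I_k]\le L^C\sqrt\kappa. \tag{S12}$$
To see this, condition on the first cavity. Apply Lemma 6 to the second at each eigenvalue $\mu\in[k^2/8,1]$ of the first, with $\epsilon=2\kappa/\mu$. Then average using Lemma 5.

A cavity that is off resonance cannot amplify a field by much. Suppose $\mathcal C(x,\rho)$ is not $\kappa$-resonant at $\lambda$, with $\kappa,\lambda\le1$. Then every $\lambda$-solution in $Q(x,\rho)$ obeys
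$$\|\chi_x\mathbf E\|\le\frac C\kappa\|\mathbf E\|_\Sigma,\qquad\Sigma=Q(x,\rho-1)\setminus Q(x,\rho-4). \tag{S13}$$
To prove this, take $\theta=1$ on $Q(x,\rho-3)$ and $\theta=0$ outside $Q(x,\rho-2)$. By Eq. (S1), $(M_{\mathcal C}-\lambda)(\theta\mathbf E)$ acts on $\mathbf F\in V_{\mathcal C}$ as
$$\int\left[(\nabla\theta\times\mathbf E)\cdot(\nabla\times\bar{\mathbf F})-(\nabla\times\mathbf E)\cdot(\nabla\theta\times\bar{\mathbf F})\right].$$
Equation (S2), with a cutoff supported in $\Sigma$, bounds this by $C\|\mathbf E\|_\Sigma\|(1+M_{\mathcal C})^{1/2}\mathbf F\|$. Finally, $(1+\mu)^{1/2}/|\mu-\lambda|\le C/\kappa$ for all $\mu$ in the cavity spectrum, which gives Eq. (S13).

#### Induction on length scales

This step follows the multiscale strategy of [22, 23], formulated here for local solutions. For small $k$, set
$$L_0=\lceil1/k\rceil,\qquad b=\lceil(\ln L_0)^2\rceil,$$
and take $m$ from Lemma 4. Then $1/m\le(\ln L_0)^C\le L_0^{1/10}$. Every requirement below that $L_0$ be large is met by one choice of $k_0$. Put
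$$m_L=m(1+L^{-1/4}),\qquad p_L=\exp[-(\ln L)^{3/2}].$$

Call $y\in\mathbb Z^3$ *$(L,\lambda)$-good* if both of the following hold:

- $\mathcal C(y,L)$ is not $e^{-\sqrt L}$-resonant at $\lambda$;
- every $\lambda$-solution in $Q(y,L)$ satisfies $\|\chi_y\mathbf E\|\le e^{-m_LL}\|\mathbf E\|_{Q(y,L)}$.

Otherwise call it *bad*. For points at mutual distances of at least $3L$, these properties depend on independent data.

**Lemma 7.** *For all $L\ge L_0$ and $|y-y'|\ge3L$,*
$$\operatorname{Prob}[y\text{ and }y'\text{ are both }(L,\lambda)\text{-bad for some }\lambda\in I_k]\le p_L.$$

*Proof.* For $L_0\le L\le L_0^2$, Lemma 4 and Eqs. (S8) and (S12) bound the probability by $CL^3e^{-cb}+L^Ce^{-\sqrt L/2}\le p_L$.

For $L>L_0^2$, assume the result at scale $\ell=\lfloor L^{2/3}\rfloor$, and put $\kappa=e^{-\sqrt\ell}$. Attach to $y$ the cavity $\mathcal C(y,L)$ and all cavities $\mathcal C(x,10j\ell)$ with $|x-y|\le L-50\ell$ and $1\le j\le4$. Do the same for $y'$. Discard the following two events.

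- For some $\lambda\in I_k$, one of the two cubes $Q(y,L)$, $Q(y',L)$ contains four $(\ell,\lambda)$-bad points at mutual distances of at least $3\ell$. By independence, this has probability at most $CL^{12}p_\ell^2$.
- A cavity attached to $y$ and one attached to $y'$ are $\kappa$-resonant at a common $\lambda\in I_k$. By Eq. (S12), this has probability at most $L^Ce^{-\sqrt\ell/2}$.

Since $2(2/3)^{3/2}>1$, the total is at most $p_L$.

Outside these events, fix $\lambda\in I_k$. For one of the two centers, say $y$, no attached cavity is $\kappa$-resonant. This gives the first condition for $y$ to be good. Moreover, the $(\ell,\lambda)$-bad points in $Q(y,L)$ lie in three cubes of half-side $3\ell$.

Let $\mathbf E$ be a $\lambda$-solution in $Q(y,L)$, and put $a(x)=\|\chi_x\mathbf E\|$. At an $(\ell,\lambda)$-good point with $|x-y|\le L-\ell$,
$$a(x)\le\tau\max_{|x'-x|\le\ell}a(x'),\qquad\tau=(3\ell)^{3/2}e^{-m_\ell\ell}. \tag{S14}$$

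For any $x$ with $|x-y|\le L-50\ell$, consider the four shells $\Sigma$ of Eq. (S13) with $\rho=10j\ell$. Each of the three cubes meets at most one shell, so some shell contains no bad point. Applying Eq. (S13), and then Eq. (S14) on that shell, gives
$$a(x)\le\frac{C\ell\tau}{\kappa}\max_{|x'-x|\le41\ell}a(x')\le\frac12\max_{|x'-x|\le41\ell}a(x'). \tag{S15}$$
The last step uses $m\ge\ell^{-1/10}$.

Let $a^*(\rho)=\max_{|x-y|\le\rho}a(x)$, and consider multiples $\rho$ of $\ell$ between 0 and $L-50\ell$. If $a^*(\rho)>0$, Eq. (S15) shows that a maximizer satisfies $|x-y|>\rho-41\ell$. The distances of bad points from $y$ lie in three intervals of length $6\ell$. A maximizer can therefore be bad for at most $3\times48$ values of $\rho$. For every other value, Eq. (S14) gives $a^*(\rho)\le\tau a^*(\rho+\ell)$. As $a^*$ is nondecreasing,
$$a(y)\le\tau^{L/\ell-200}\|\mathbf E\|_{Q(y,L)}.$$

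The resulting decay rate is at least
$$m_\ell-400mL^{-1/3}-\frac{3\ln(3\ell)}{2\ell}\ge m_\ell-CmL^{-1/3}\ge m_L,$$
because $m_\ell-m_L\ge m(L^{-1/6}-L^{-1/4})$. Hence $y$ is $(L,\lambda)$-good. ∎

#### Proof of the theorem

Write $\Pi$ for the spectral projections of $M$.

*Transmission bound.* For $|x-y|\ge4/k$, put
$$L=\lfloor|x-y|/3\rfloor\ge L_0,\qquad q=e^{-mL},\qquad\kappa=e^{-\sqrt L}.$$
By Lemma 7, with probability at least $1-p_L$, at least one of $x,y$ is $(L,\lambda)$-good for each $\lambda\in I_k$. Partition $I_k$ into at most $1/q$ intervals $\Delta_j$ of length at most $q$, and choose $\lambda_j\in\Delta_j$. Assign each interval to a center that is good at $\lambda_j$. This splits $I_k$ into disjoint sets $U_x$ and $U_y$. Such a splitting is also used in [24].

Suppose $\Delta_j$ is assigned to $x$, and let $\mathbf E$ be a unit vector in the range of $\Pi(\Delta_j)$. Then $\mathbf f=(M-\lambda_j)\mathbf E$ has norm at most $q$. Restrict $\mathbf f$ to $\mathcal C=\mathcal C(x,L)$ and set $\mathbf F=(M_{\mathcal C}-\lambda_j)^{-1}\mathbf f$. Then $\|\mathbf F\|\le q/\kappa$, and $\mathbf E-\mathbf F$ is a $\lambda_j$-solution in $Q(x,L)$. Therefore
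$$\|\chi_x\mathbf E\|\le q/\kappa+q(1+q/\kappa)\le3q/\kappa.$$

Summing over the intervals assigned to $x$ gives
$$\|\chi_x\Pi(U_x)\|^2=\|\chi_x\Pi(U_x)\chi_x\|\le\sum_j\|\chi_x\Pi(\Delta_j)\|^2\le9q/\kappa^2.$$
The same holds for $y$. Since $f(M)=\Pi(U_x)f(M)+f(M)\Pi(U_y)$,
$$G_k(x,y)\le6\sqrt q/\kappa\le e^{-m|x-y|/7}.$$
This proves part (i) with $\xi=7/m$.

*Beam width.* Since $G_k\le1$, Eq. (3) shows that $\langle G_k(x,0)^2\rangle$ decays faster than any power of $|x|$. Covering the support of $h$ by finitely many bands and summing over $x$ proves Eq. (4).

By Markov's inequality, the disk of squared radius $2S_2/P$ carries at least half of $P$. Cauchy–Schwarz on this disk gives $P^2/4\le(2\pi S_2/P)\int I^2$, which is Eq. (5).

*Pure point spectrum.* We first check that $\chi_x\Pi(I_k)$ is compact. Let $\mathbf E_n$ converge weakly to zero in the range of $\Pi(I_k)$. Choose a cavity $\mathcal C(x,L)$ and a cutoff $\theta\ge\chi_x$ compactly supported in $Q(x,L)$. Write $\theta\mathbf E_n=\mathbf Z_n+\mathbf F_n$, with $\mathbf Z_n$ in the kernel of $M_{\mathcal C}$ and $\mathbf F_n$ orthogonal to that kernel.

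The fields $\mathbf F_n$ have bounded curls and converge weakly to zero, so Lemma 5 gives $\|\mathbf F_n\|\to0$. Each $\mathbf Z_n$ also lies in the kernel of $M$ and is orthogonal to $\mathbf E_n$. Thus $\int\theta|\mathbf E_n|^2=\int\mathbf E_n\cdot\bar{\mathbf F}_n\to0$, which proves compactness.

By Eq. (3) and the Borel–Cantelli lemma, almost surely there are finite random constants $K_y$ such that
$$G_k(x,y)\le K_ye^{-|x-y|/\xi}\quad\text{for all }x,y\in\mathbb Z^3. \tag{S16}$$
For compactly supported $\mathbf J$, this bound and local compactness make the orbit $e^{-itM}\Pi(I_k)\mathbf J$ precompact. A vector with a precompact orbit lies in the pure point subspace, by the RAGE theorem [25]. These vectors are dense in the range of $\Pi(I_k)$, so the spectrum in $I_k$ is pure point.

Each vector $\Pi(\{\lambda\})\mathbf J$ decays exponentially by Eq. (S16). Gram–Schmidt orthogonalization of a countable dense family of them gives a decaying basis of each eigenspace. The length $\xi(k)$ depends only on the integer $L_0$, and the bands with a given $L_0$ are covered by countably many of them. The conclusions therefore hold almost surely for all $k\le k_0$ at once.

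*Absence of a gap.* By ergodicity, the air almost surely contains balls of every radius $\rho$. In such a ball, centered for convenience at the origin, take
$$\mathbf J_\rho=\nabla\times\left[\theta(x/\rho)\,e^{i\omega x_3}\,\mathbf e_1\right],$$
where $\omega>0$ and $\theta\ne0$ is smooth and compactly supported in the unit ball. Then $\|(M-\omega^2)\mathbf J_\rho\|/\|\mathbf J_\rho\|\to0$ as $\rho\to\infty$. The spectrum is therefore $[0,\infty)$, which completes part (ii).

Finally, suppose the air percolates. Consider the event that the origin lies in an unbounded air component, and the event that the ball of radius $\rho$ around it is free of metal. Both are decreasing and have positive probability. By Harris–FKG and ergodicity, the unbounded air region almost surely contains arbitrarily large balls.

Place $\mathbf J_\rho$ in these balls. For any open interval $U\subset(0,k_0^2]$, choose $\omega^2\in U$. For large $\rho$ we have $\Pi(U)\mathbf J_\rho\ne0$. Some mode with eigenvalue in $U$ therefore overlaps $\mathbf J_\rho$, and so does not vanish on the unbounded air region. This proves part (iii). ∎
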